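# What Stays Inside: Trapped States and the BRST Anomaly of Quasilocal Tachyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which excitations survive in a quasilocal closed string tachyon condensate, using the field theory model of Horowitz and Silverstein. We construct the bulk S matrix and prove that the worldline BRST anomaly equals the Klein-Gordon product of the states which this S matrix loses. The anomaly is therefore absent exactly when bulk evolution is unitary. For a tachyon profile with nondegenerate critical points, both hold if and only if the profile has no positive local minimum. When there is one, infinitely many states are lost, and no anomaly-cancelling boundary condition returns them. A smeared classical particle remains trapped there even if it sources a heavy field, at any coupling.

## 1. Introduction

A winding tachyon can remove a finite region of spacetime, and in some black holes it does so before the curvature becomes large [1,2]. Whether anything can be left behind in that region is a sharp form of the information problem. Horowitz and Silverstein [1], building on [3], studied this question using a scalar field with

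$$m^2(t,x)=m_0^2+\mu^2e^{2\kappa t}f(x),\tag{1.1}$$

where the profile $f$ has compact support.

They observed that free particles can come to rest in the condensate, and argued that classical particles are expelled if $f$ has no local minima. For the remaining cases they proposed two effects that might protect bulk unitarity. One is an outward force from the heavy fields that a particle sources. The other is a BRST anomaly: the worldline Hamiltonian is not self-adjoint, and curing this imposes correlations like those of a black hole final state [4]. Both effects were offered as evidence rather than proof (see also [5]). The anomaly was computed for constant $f$, where Fredenhagen and Schomerus had classified the self-adjoint extensions [6].

Related work concerns lightlike condensates, which expel perturbative excitations [7], and branes and backreaction [8]. The Klein-Gordon operator is known to be essentially self-adjoint on large classes of asymptotically flat or static backgrounds [9], though not on every globally hyperbolic one [10]. Those theorems do not cover a mass that diverges in time. We know of no earlier construction of the S matrix of (1.1), or determination of its anomaly, for a localized profile.

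Here we solve both problems, in any dimension, under a mild condition (2.2) on the edge of the condensate. There are four results.

1. **The S matrix.** The space of solutions splits into bulk scattering states and a trapped sector $\mathcal T$, which is the kernel of the bulk S matrix. A solution is trapped if and only if its Cauchy data, in a weak norm, are square integrable over late times.

2. **The anomaly.** For every such profile, the space of boundary values of the worldline Hamiltonian is isomorphic to $\mathcal T$, and its boundary term is the Klein-Gordon product on $\mathcal T$. In particular it is essentially self-adjoint if and only if $\mathcal T=0$.

3. **The criterion.** If $f$ has a well or a plateau, then $\dim\mathcal T=\infty$. If the critical points of $f$ in $\{f>0\}$ are nondegenerate and none is a local minimum, then $\mathcal T=0$.

4. **Sourced fields.** A smeared classical particle in a well stays there when coupled to a second heavy field. The force from that field is smaller than the confining force by a factor $O(e^{-\kappa t/2})$.

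Thus the unitarity suggested in [1] is a theorem for generic profiles without wells, and needs neither mechanism. For profiles with wells it fails.

Our treatment of maxima and saddles follows an idea of Herbst and Skibsted [11]. They showed, for Schrödinger operators with potentials homogeneous of degree zero, that the uncertainty principle empties unstable classical channels. Their theorem does not apply to (1.1), and we replace their normal form by an exact stable manifold.

Section 2 sets up the model and proves the first result. Section 3 proves the other three. Section 4 discusses final states and the limits of the analysis.

## 2. The Bulk S Matrix of a Quasilocal Tachyon

### 2.1. The model

Set $\kappa=1$ and absorb $\mu$ into $f$. On $\mathbb R^{1+n}$, $n\ge1$, the field equation is $P\phi=0$, with

$$P=\partial_t^2+A(t),\qquad A=\Omega^2=-\Delta+m_0^2+V,\qquad V=e^{2t}f .\tag{2.1}$$

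The worldline Hamiltonian of [1] is $-P$. We take $m_0>0$, and $f\ge0$ compactly supported, $C^1$, and smooth on $\mathcal O=\{f>0\}$. At the edge we assume that for some smooth compactly supported vector field $X$ and some $\delta_0\in(0,1)$,

$$-X\cdot\nabla f\ \ge\ f\,|\log f|^5\qquad\text{where } 0<f\le\delta_0 .\tag{2.2}$$

If $\partial\mathcal O$ is smooth and $d$ is the distance to it, this allows the edges $f=d^k$ for every $k\ge2$. It also allows infinitely smooth edges such as $\exp(-d^{-1/4})$.

For complex Cauchy data $\Phi=(\phi,\dot\phi)$ we use three squared norms:

$$E_t=\|\Omega\phi\|^2+\|\dot\phi\|^2,\qquad N_t=\|\Omega^{1/2}\phi\|^2+\|\Omega^{-1/2}\dot\phi\|^2,\qquad L_t=\|\phi\|^2+\|\Omega^{-1}\dot\phi\|^2 .\tag{2.3}$$

The first measures energy and the second particle number. They obey $N_t\le E_t/m_0$ and $N_t\le(E_tL_t)^{1/2}$. On solutions, $\dot E_t=2\langle\phi,V\phi\rangle\ge0$, and the Klein-Gordon product

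$$\sigma(\Phi,\Psi)=\langle\phi,\dot\psi\rangle-\langle\dot\phi,\psi\rangle$$

is conserved. Under $\sigma$, the norm $N_t$ is self-dual and $E_t$ is dual to $L_t$.

Since $V$ is bounded on finite time intervals, the Cauchy problem is well posed in each norm. We derive identities for data in $H^2\times H^1$ and extend them by density. Constants $C$ never depend on time.

### 2.2. The edge of the condensate

At late times the edge becomes a hard wall. The precise statement is

$$\epsilon(t)\equiv\|V^{1/2}A^{-1}\|\le C\,t^{-5/2}\qquad(t\ge1).\tag{2.4}$$

To see this, use the antihermitian Rellich-Morawetz multiplier $Z=X\cdot\nabla+\frac12\nabla\!\cdot\!X$. Integration by parts gives

$$2\,\mathrm{Re}\langle Au,Zu\rangle=-\int(X\cdot\nabla V)|u|^2+O(\|u\|_{H^1}^2).$$

Where $f\ge\delta_0$ we have $|X\cdot\nabla V|\le CV$, so (2.2) yields

$$2\,\mathrm{Re}\langle Au,Zu\rangle\ \ge\int_{f\le\delta_0}|\log f|^5\,V|u|^2-C\|\Omega u\|^2 .\tag{2.5}$$

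Also $\|Zu\|\le C\|\Omega u\|\le C\|Au\|$. Hence for large $t$ the region $f\le e^{-t/2}$ contributes at most $Ct^{-5}\|Au\|^2$ to $\int V|u|^2$.

For the rest, fix a smooth increasing step $\chi_0$, equal to 0 below $1/2$ and to 1 above 1. Put $\chi=\chi_0(e^{t/2}f)$. On its support $V\ge e^{3t/2}/2$ and $|\nabla\chi|^2\le Ce^{-t/2}V$. Pairing $Au$ with $\chi^2u$ gives

$$\int\chi^2V|u|^2\le\|Au\|\,\|\chi^2u\|+\int|\nabla\chi|^2|u|^2\le Ce^{-t/2}\|Au\|^2 .$$

This proves (2.4).

### 2.3. Particle number

Although the energy can grow like the mass, the particle number cannot. Every solution obeys

$$N_t\le C\,N_{t'}\qquad\text{for all }t,t'\in\mathbb R .\tag{2.6}$$

The proof consists in finding an improved adiabatic invariant. Let $R=(A+s^2)^{-1}$, so that $\dot R=-2RVR$ and $\partial_sR=-2sR^2$. From $\Omega^{-1}=\frac2\pi\int_0^\infty R\,ds$ and $\Omega=\frac2\pi\int_0^\infty AR\,ds$ we get

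$$\dot N_t=\frac4\pi\int_0^\infty\Big(s^2\langle\phi,RVR\phi\rangle-\langle\dot\phi,RVR\dot\phi\rangle\Big)ds .$$

Define $K=\frac8\pi\int_0^\infty s^2RVR^2\,ds$. Integrating by parts in $s$ shows that

$$K+K^\dagger=\frac4\pi\int_0^\infty RVR\,ds,\qquad KA+AK^\dagger=\frac4\pi\int_0^\infty s^2RVR\,ds .$$

Therefore

$$\frac d{dt}\Big(N_t+2\,\mathrm{Re}\langle\phi,K\dot\phi\rangle\Big)=2\,\mathrm{Re}\langle\phi,\dot K\dot\phi\rangle,\tag{2.7}$$

$$\dot K=\frac{16}\pi\int_0^\infty s^2\big(RVR^2-2RVRVR^2-RVR^2VR\big)ds .$$

Since $\|V^{1/2}R^{1/2}\|\le1$ and $\|s^2R\|\le1$, each term in the integrands of $K$ and $\dot K$ is a multiple of $RV^{1/2}\,T\,V^{1/2}R\,T'$. Here $\|T\|,\|T'\|\le1$, and $T'$ commutes with $A$. Moreover

$$\|RV^{1/2}\|\le\min(\epsilon,1/s),\qquad\|V^{1/2}R\,\Omega^{1/2}\|\le s^{-1/2}.$$

The product of these bounds integrates to $4\epsilon^{1/2}$. So both the correction to $N_t$ in (2.7) and the right side are at most $C\epsilon^{1/2}N_t$.

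Now $\epsilon^{1/2}$ tends to zero and is integrable at both ends of the time axis, by (2.4) in the future and by $\epsilon\le Ce^t$ in the past. Gronwall's inequality, with well-posedness on the remaining finite interval, gives (2.6).

Let $\mathcal H$ be the space of solutions with $\|\Phi\|^2\equiv N_0(\Phi)<\infty$. Because $\int_{-\infty}^0\|V\|dt$ converges, the Dyson series identifies $\mathcal H$ with the space of normalizable free incoming waves.

### 2.4. Outgoing states

The final bulk theory lives outside $\mathcal O$. Let $A_\infty=\Omega_\infty^2$ be the operator of the form $\|\nabla u\|^2+m_0^2\|u\|^2$ on functions $u\in H^1$ that vanish on $\mathcal O$. For a smooth edge it is the exterior Dirichlet operator. We extend $A_\infty^{-1}$ and the spectral projections of $A_\infty$ by zero to all of $L^2(\mathbb R^n)$.

The monotone convergence theorem for forms [12] says that $A(t)^{-1}\to A_\infty^{-1}$ strongly. Since $\partial_tA^{-1}=-2A^{-1}VA^{-1}$ and $A$ increases with $t$, (2.4) improves this to

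$$\big\|\Omega(t)\big(A(t)^{-1}-A_\infty^{-1}\big)\big\|\le2\int_t^\infty\epsilon\ \le Ct^{-3/2}.\tag{2.8}$$

Bulk solutions, $\ddot v+A_\infty v=0$, have conserved norms $E_\infty,N_\infty,L_\infty$, defined as in (2.3). Let $\mathcal H_b$ be the space of those with $\|v\|^2\equiv N_\infty(v)<\infty$. Call $v$ *band limited* if its frequencies are below some $\Lambda$. Such solutions are dense.

We attach a true solution to a band limited $v$ by Cook's method. The pair $(A(t)^{-1}A_\infty v,\ \dot v)$ solves the first order form of (2.1), up to an error in the first component equal to

$$(A^{-1}-A_\infty^{-1})A_\infty\dot v-2A^{-1}VA^{-1}A_\infty v .$$

This has energy norm at most $C_\Lambda t^{-3/2}\|v\|$, which is integrable. Energy does not increase backward in time, so Duhamel's formula produces a unique solution $Wv$ with

$$E_t(Wv-v)\le C_\Lambda\,t^{-1}\|v\|^2\qquad(t\ge1).\tag{2.9}$$

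Letting $t\to\infty$ shows that $W$ preserves $\sigma$. Since $E_t(v)=E_\infty(v)$, it also shows that $E_t(Wv)\le E_\infty(v)$ at all times.

Next, $\|\Omega^{1/2}v\|\le\|\Omega_\infty^{1/2}v\|$ by monotonicity of the square root, and $\|\Omega^{-1}-\Omega_\infty^{-1}\|\to0$ by (2.8). Hence $\limsup N_t(Wv)\le\|v\|^2$. By (2.6), $W$ extends to a bounded map $\mathcal H_b\to\mathcal H$.

The bulk S matrix $S:\mathcal H\to\mathcal H_b$ is defined by $\sigma(v,S\Phi)=\sigma(Wv,\Phi)$. It is bounded and $SW=1$, so

$$\mathcal H=W\mathcal H_b\oplus\mathcal T,\qquad\mathcal T\equiv\ker S .\tag{2.10}$$

The summands are closed and $\sigma$-orthogonal, and $\sigma$ is nondegenerate on each. The dual of $E_t(Wv)\le E_\infty(v)$ is

$$L_\infty(S\Phi)\le L_t(\Phi).\tag{2.11}$$

We call bulk evolution *unitary* when $\mathcal T=0$. The in and out field operators are then related by an invertible Bogoliubov transformation, so pure states remain pure. If $\mathcal T\ne0$, the field operators associated with $\mathcal T$ commute with every out operator. Displacing a state by a real element of $\mathcal T$ then changes the in state and leaves all out correlators the same.

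### 2.5. Light excitations end up in the bulk

The key estimate says that whatever is light compared with the condensate mass $e^T$ eventually belongs to the bulk. For every $T\ge0$ and every finite energy solution $\Psi$, there is a band limited $v$ with

$$E_\infty(v)\le C\,E_T(\Psi),\qquad\|\Psi-Wv\|^2\le C\,e^{-T}E_T(\Psi).\tag{2.12}$$

The danger is that the wall might pump energy into the wave forever. We exclude this by damping the wave inside the condensate, showing that the damped energy is bounded, and checking that the damping removes few particles.

Normalize $E_T(\Psi)=1$. Put $\delta(t)=\delta_1e^{-(t-T)/2}$, with $\delta_1\le\delta_0$ small and fixed, and $\beta=\chi_0(f/\delta)$. Let $\tilde\Psi=(\psi,\varpi)$ have the data of $\Psi$ at time $T$ and solve

$$\dot\psi=\varpi-\beta\psi,\qquad\dot\varpi=-A\psi .$$

Write $E=E_t(\tilde\Psi)$. On the support of $\beta$ we have $V\ge e^{2t}\delta/2$ and $|\nabla\beta|\le C/\delta$, so

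$$\|\beta\psi\|\le Ce^{-t}\delta^{-1/2}E^{1/2},\qquad\|\psi\nabla\beta\|\le Ce^{-t/4}E^{1/2}.\tag{2.13}$$

Since $\beta=1$ for $f\ge\delta$,

$$\dot E=2\langle\psi,V\psi\rangle-2\,\mathrm{Re}\langle A\psi,\beta\psi\rangle\le2\int_{f\le\delta}V|\psi|^2+Ce^{-t/4}E .$$

The quantity $I=2\,\mathrm{Re}\langle\varpi,Z\psi\rangle$ satisfies $|I|\le C_1E$, with $C_1$ independent of $\delta_1$. By (2.5) and (2.13),

$$\dot I\le-|\log\delta|^5\int_{f\le\delta}V|\psi|^2+CE .$$

Take $\gamma=2|\log\delta|^{-5}$, and fix $\delta_1$ so that $C_1\gamma\le\frac12$. The wall terms cancel:

$$\frac d{dt}(E+\gamma I)\le C\big(e^{-t/4}+\gamma+|\dot\gamma|\big)E .$$

The coefficient is integrable on $[T,\infty)$, uniformly in $T$. Hence $E\le C$ for all $t\ge T$.

By (2.13), the damping term obeys

$$\|\Omega^{1/2}\beta\psi\|^2\le\|\beta\psi\|\,\|\Omega\beta\psi\|\le Ce^{-T}e^{-3(t-T)/4}.$$

Duhamel's formula and (2.6) then give $N_t(\Psi-\tilde\Psi)\le Ce^{-T}$ for all $t\ge T$.

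Finally, let $\Pi$ project on $\Omega_\infty\le\Lambda=e^T$. As $t\to\infty$, (2.8) implies

$$\|\Omega_\infty\Pi\,\Omega^{-1}\|^2\le1+o(1),\qquad\|\Omega^{-1}(1-\Pi)\|^2\le\Lambda^{-2}+o(1).$$

Choose a late time $t$, and let $v$ be the bulk solution with data $\Pi\tilde\Psi(t)$ at that time. Then $E_\infty(v)\le C$. The remainder $(1-\Pi)\tilde\Psi(t)$ has $E_t\le C$ and $L_t\le C\Lambda^{-2}$, and hence $N_t\le Ce^{-T}$. For $t$ large enough, (2.9) gives $N_t(Wv-v)\le e^{-T}$ as well. Adding the three errors and using (2.6) proves (2.12).

We will mostly use the dual statement. Write $\sigma(\Psi,\Phi)=\sigma(v,S\Phi)+\sigma(\Psi-Wv,\Phi)$ and maximize over $E_t(\Psi)=1$. This gives

$$L_t(\Phi)\le C\Big(L_\infty(S\Phi)+e^{-t}\|\Phi\|^2\Big)\qquad(t\ge0).\tag{2.14}$$

Together, (2.11) and (2.14) show that $\Phi\in\mathcal T$ if and only if $\int_0^\infty L_t(\Phi)\,dt<\infty$, in which case $L_t=O(e^{-t})$. This completes the first result.

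## 3. Trapping, Expulsion and the Anomaly in the $\langle T\rangle$ Phase

### 3.1. Particles and wavepackets

Inside the condensate the field is semiclassical, with a Planck constant $h=e^{-t}$ that runs to zero. Let $\xi$ be $h$ times the momentum, and let $p=\sqrt{\xi^2+f}$. At late times a particle follows the damped flow

$$\mathcal F=H_p-\xi\cdot\partial_\xi,\qquad H_p=\{p,\cdot\}=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi .\tag{3.1}$$

It obeys $\mathcal Fp=-\xi^2/p$. Its rest points are the points $(x,0)$ with $\nabla f(x)=0$.

The field has an exact counterpart of this dissipation. For a finite energy solution, direct differentiation gives

$$\mathcal E\equiv h\Big(\|\dot\phi+\tfrac12\phi\|^2+\|\Omega\phi\|^2+\tfrac14\|\phi\|^2\Big),\qquad\dot{\mathcal E}=-2h\Big(\|\nabla\phi\|^2+(m_0^2+\tfrac14)\|\phi\|^2\Big),\tag{3.2}$$

and $\mathcal E$ is comparable to $hE_t$. Rescale $q=h^{-1/2}\phi$ and $r=h^{1/2}\dot\phi$. Then $\|r\|^2+\|h\nabla q\|^2+\int f|q|^2\le C\mathcal E$, and $\int_0^\infty\|h\nabla q\|^2dt<\infty$. The equations of motion are

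$$\dot q=\tfrac12q+h^{-1}r,\qquad\dot r=-\tfrac12r-h^{-1}(-h^2\Delta+f+h^2m_0^2)\,q .\tag{3.3}$$

Let $\hat a$ denote the Weyl quantization of $a(x,\xi)$ with parameter $h$. Its time derivative is the quantization of $-\xi\cdot\partial_\xi a$. We use three standard facts about symbols with bounded derivatives [13]:

- $\hat a\hat b=\widehat{ab}+\frac h{2i}\widehat{\{a,b\}}+O(h^2)$. The resulting commutator formula is exact if one symbol is a quadratic polynomial.
- $\|\hat a\|\le C\sup|a|+O(h^{1/2})$.
- If $a\ge0$, then $\hat a\ge-Ch$ (the sharp Gårding inequality).

For $a\in C_c^\infty(\mathcal O\times\mathbb R^n)$, define the positive frequency amplitude

$$B_a=\widehat{p^{1/2}a}\;q+i\,\widehat{p^{-1/2}a}\;r+h\,\hat d_a\,q,\qquad d_a=\tfrac i2p^{-1/2}\big(H_pa+fa/p^2\big).$$

Here $q$ and $r$ are understood to be multiplied by a cutoff in $C_c^\infty(\mathcal O)$, equal to 1 near the spatial support of $a$. Derivatives of the cutoff contribute only $O(h^\infty)$. From now on, $O(h)$ denotes a vector of norm at most $Ch\mathcal E^{1/2}$, or a number of size at most $Ch\mathcal E$.

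Let $\tilde p$ be any real symbol that equals $p$ near the support of $a$ and has bounded derivatives of order two and higher. Then

$$\dot B_a=-\frac ih\hat{\tilde p}\,B_a+B_{\mathcal Fa}+O(h).\tag{3.4}$$

To check this, insert (3.3) in $\dot B_a+\frac ih\hat{\tilde p}B_a$. The terms of order $1/h$ cancel. At order one, the symbols acting on $q$ and $r$ are

$$p^{1/2}\Big(\mathcal Fa+\tfrac12H_pa+\frac{fa}{2p^2}\Big)+ip\,d_a,\qquad ip^{-1/2}\Big(\mathcal Fa-\tfrac12H_pa-\frac{fa}{2p^2}\Big)+d_a .$$

Our choice of $d_a$ reduces them to $p^{1/2}\mathcal Fa$ and $ip^{-1/2}\mathcal Fa$, as required.

We also have $\hat cB_a=B_{ca}+O(h)$. For real $c\in C_c^\infty(\mathcal O\times\mathbb R^n)$, choose $a_0=1$ near its support and set $\nu(c)=\langle B_{a_0},\hat cB_{a_0}\rangle$. Then (3.4) and the Gårding inequality give

$$\dot\nu(c)=\nu(\mathcal Fc)+O(h),\qquad\|B_a\|^2=\nu(|a|^2)+O(h),\qquad\nu(c)\ge-Ch\mathcal E\ \text{ if }c\ge0 .\tag{3.5}$$

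Up to errors integrable in time, $\nu$ is thus a phase space density carried by the classical flow.

### 3.2. Wells and plateaus

A *well* is an open set $U$ with $\bar U\subset\mathcal O$ and $\min_{\bar U}f<\min_{\partial U}f$. A *plateau* is a ball on which $f$ is a positive constant $f_0$. We show that either one gives $\dim\mathcal T=\infty$.

In both cases there is a compactly supported symbol $c\ge0$ with $\mathcal Fc\ge0$ and $c(x,0)=1$ on an open set $U_0$. Let $\theta$ be a smooth decreasing step from 1 to 0.

- For a well, take $c=1_U(x)\,\theta(p)$, with the step placed strictly between $\min_{\bar U}\sqrt f$ and $\min_{\partial U}\sqrt f$.
- On a plateau centered at $x_0$, the stopping point $x_\infty=x+\frac{\xi}{|\xi|}\,\mathrm{arcsinh}(|\xi|/\sqrt{f_0})$ is conserved. Take $c=\theta(|x_\infty-x_0|^2+\xi^2)$, with the step at a small positive value.

Given $\psi\in C_c^\infty(U_0)$, prepare the solution with $q=f^{-1/4}\psi$ and $r=-if^{1/4}\psi$ at time $T$. Then $B_{a_0}(T)=2\psi+O(h)$, and $\mathcal E(T)$ is bounded independently of $T$. By (3.5),

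$$\nu(c)\ge4\|\psi\|^2-C_\psi e^{-T}\qquad\text{for all }t\ge T .\tag{3.6}$$

On the other hand, $\nu(c)\to0$ for every solution in $W\mathcal H_b$. For band limited $v$ this follows from $\|B_{a_0}\|^2\le ChE_t(Wv)\to0$. It extends by density and (2.6), because $\|B_{a_0}\|^2\le CN_t$. The last bound follows from $V^{1/2}\le\Omega$ for the terms in $q$. For the term in $r$ it follows from $\|\Omega^{1/2}\chi\hat b\|^2\le\|\chi\hat b\|\,\|\Omega\chi\hat b\|\le C/h$, valid for a spatial cutoff $\chi$ and a compactly supported symbol $b$.

Now let $\psi$ range over a $k$-dimensional space and take $T$ large. By (3.6) we obtain $k$ dimensions of solutions that meet $W\mathcal H_b$ only in zero. Since $k$ is arbitrary, $\dim\mathcal T=\infty$.

### 3.3. Maxima and saddles

Suppose now that all critical points in $\mathcal O$ are nondegenerate and that none is a local minimum. By (2.2) they are finite in number. We will show that every finite energy solution has

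$$e^{-t}E_t\to0 .\tag{3.7}$$

By (2.12), every such solution then lies in the closed space $W\mathcal H_b$. These solutions are dense, so $\mathcal T=0$.

The idea is that friction drives whatever remains in the condensate toward the rest points. To stay at an unstable one, a state would have to lie closer to the stable manifold than the uncertainty principle permits.

*Away from the rest points*

We first show that

$$\int_0^\infty\|B_a\|^2dt<\infty\qquad\text{if }a\text{ vanishes at the rest points.}\tag{3.8}$$

For any real compactly supported $b$, (3.3) gives the virial identity

$$\frac d{dt}\Big(h\,\mathrm{Re}\langle\hat bq,\hat br\rangle\Big)=\|\hat br\|^2-\|\widehat{bp}\,q\|^2+O(h).$$

Take $b=\xi_jp^{-1/2}a$, with $a$ any real compactly supported symbol. Then $\|\widehat{bp}\,q\|\le C\|h\nabla q\|+O(h)$ is square integrable in time. So is $\|\hat br\|$, and therefore $\int\nu(\xi^2a^2)\,dt<\infty$.

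Next put $c=-a^2\,\xi\cdot\nabla f$, and let $a_1=1$ on the support of $a$. Then

$$\mathcal Fc=\frac{a^2|\nabla f|^2}{2p}+a(a-2\mathcal Fa)\,\xi\cdot\nabla f-\frac{a^2}pf''(\xi,\xi)\ \ge\ \frac{a^2|\nabla f|^2}{4p}-C\xi^2a_1^2 .$$

Since $\nu(c)$ is bounded, (3.5) gives $\int\nu(a^2|\nabla f|^2)\,dt<\infty$. By nondegeneracy, a symbol vanishing at the rest points obeys $|a|^2\le C(\xi^2+|\nabla f|^2)a_1^2$. This proves (3.8).

*The stable manifold*

Put one rest point at the origin and diagonalize the Hessian, with $f_{11}<0$. In the linearized flow each pair $(x_j,\xi_j)$ decouples, with exponents obeying

$$\tau^2+\tau+\frac{f_{jj}}{2f(0)}=0 .$$

There is one positive and one negative root if $f_{jj}<0$. Otherwise both roots have negative real part.

Choose linear coordinates $z=(z_u,z_s)$, each built from a single pair, in which the linearized flow is $\dot z_u=L_uz_u$, $\dot z_s=L_sz_s$. We can arrange that the symmetric parts of $L_u$ and $-L_s$ are at least $2\lambda_0>0$. Let $z_{u,1}$ and $\zeta$ be the unstable and stable coordinates of the first pair, normalized so that $\{z_{u,1},\zeta\}=1$. Then $\zeta$ Poisson commutes with every component of $z_s$.

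Let $p_2$ be the quadratic Taylor polynomial of $p$. Set $\tilde p=p_2+\chi(z/\ell)(p-p_2)$, where $\chi$ is a cutoff equal to 1 near the origin. The corresponding flow $\tilde{\mathcal F}$ is linear up to a term $\mathcal N$ supported in $|z|\le C\ell$, with $\mathcal N(0)=0$ and $|\nabla\mathcal N|\le C\ell$. For small $\ell$, the Hadamard-Perron theorem [14] gives an invariant smooth graph $z_u=\Gamma(z_s)$, defined for all $z_s$, with $\Gamma(0)=0$ and $|\nabla\Gamma|\le1$.

All derivatives of $\Gamma$ are bounded. Indeed, $|z_s|$ decreases along the flow on the graph, and the flow is linear for $|z_s|>1$. Hence $\Gamma(e^{-sL_s}z_s)=e^{-sL_u}\Gamma(z_s)$ there for $s\ge0$. This expresses $\Gamma$ at large argument through its values near $|z_s|=2$ and two contractions.

Define $y=z_u-\Gamma(z_s)$. Invariance means that $\tilde{\mathcal F}y=0$ when $y=0$, so

$$\tilde{\mathcal F}y=(L_u+e)\,y,\qquad e=\int_0^1\partial_{z_u}\big(\mathcal N_u-\nabla\Gamma\,\mathcal N_s\big)(\Gamma+sy,z_s)\,ds .$$

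The matrix $e$ has bounded derivatives, and $|e|\le C\ell$.

*Three estimates*

Consider Schwartz solutions of $ih\dot w=\hat{\tilde p}\,w$. Since $\tilde p$ is quadratic up to a compactly supported term, this evolution is unitary and preserves Schwartz functions. Take $\ell$ small and $T$ large.

First, $\partial_t\hat y+\frac ih[\hat{\tilde p},\hat y]=(L_u+\hat e)\hat y+O(h)$ in operator norm, and $\|\hat e\|\le\lambda_0$. Thus $\frac d{dt}\|\hat yw\|\ge\lambda_0\|\hat yw\|-Ch\|w\|$, and

$$\|\hat yw(T)\|\le e^{-\lambda_0(t-T)}\|\hat yw(t)\|+Ce^{-T}\|w\|\qquad(t\ge T).\tag{3.9}$$

Second, the bounded symbol $c=(z_u^2-z_s^2)/(1+z^2)$ obeys $\tilde{\mathcal F}c\ge\lambda_0z^2/(1+z^2)^2$. Differentiate $\langle w,\hat cw\rangle$ and apply the Gårding inequality. For any $a'\in C_c^\infty$ with $a'(0)=0$ this gives

$$\int_T^\infty\|\hat a'w\|^2dt\le C\|w\|^2 .\tag{3.10}$$

Third, $\hat\zeta$ commutes exactly with $\hat\Gamma$. For any $\varepsilon>0$ we therefore have

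$$\frac ih\big[\hat y_1,\ \varepsilon\arctan(\hat\zeta/\varepsilon)\big]=(1+\hat\zeta^2/\varepsilon^2)^{-1}.$$

The expectation value of the left side in $w$ is at most $\pi\varepsilon h^{-1}\|w\|\,\|\hat y_1w\|$. Apply Cauchy-Schwarz with the weight on the right side, and choose $\varepsilon=\|\hat\zeta B\|/\|B\|$. For any Schwartz vector $B$ we obtain the uncertainty relation

$$|\langle w,B\rangle|^2\le\frac{2\pi}h\,\|w\|\,\|\hat y_1w\|\,\|B\|\,\|\hat\zeta B\| .\tag{3.11}$$

*Evacuation*

Take $a=1$ near the origin, supported in a small neighborhood where $\tilde p=p$. Given $t>T$, let $w$ be the solution with $w(t)=B_a(t)$. Both $\|w\|$ and $\|\hat yw(t)\|$ are bounded independently of $t$.

Choose a real $a'$ equal to 1 on the support of $\mathcal Fa$, with $a'(0)=0$. By (3.4), the time derivative of $\langle w,B_a\rangle$ is $\langle\hat a'w,B_{\mathcal Fa}\rangle+O(h)$. With (3.10) this gives

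$$\|B_a(t)\|^2\le|\langle w(T),B_a(T)\rangle|+C\Big(\int_T^\infty\|B_{\mathcal Fa}\|^2\Big)^{1/2}+Ce^{-T}.$$

Send $t\to\infty$ at fixed $T$. By (3.9), $\limsup\|\hat y_1w(T)\|\le Ch(T)$, which cancels the $1/h$ in (3.11). Hence

$$\limsup_{t\to\infty}\|B_a(t)\|^2\le C\|\hat\zeta B_a(T)\|^{1/2}+C\Big(\int_T^\infty\|B_{\mathcal Fa}\|^2\Big)^{1/2}+Ce^{-T}.$$

Now $\hat\zeta B_a=B_{\zeta a}+O(h)$, and (3.8) applies to both $\zeta a$ and $\mathcal Fa$. The right side therefore tends to zero along a sequence of times $T$, and $B_a(t)\to0$.

Combining this with (3.8), we have $\int_t^{t+1}\|B_a\|^2\to0$ for every $a$. The same holds for the conjugate solution $\bar\phi$. For $a$ real and even in $\xi$,

$$B_a[\phi]+\overline{B_a[\bar\phi]}=2\,\widehat{p^{1/2}a}\;q+O(h).$$

The part of $q$ with $\xi$ bounded away from zero is controlled by $\|h\nabla q\|$. Thus $\int_t^{t+1}\int_{f\ge\delta}|q|^2\to0$ for each $\delta>0$. Near the edge, $V^{1/2}\le\Omega$ gives $\int_{f\le\delta}f|q|^2\le\delta^{1/2}N_t$, which is uniformly small by (2.6).

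So the averages of $\int f|q|^2$ over unit time intervals tend to zero. The identity

$$\frac d{dt}(hE_t)=-hE_t+2\int f|q|^2$$

then proves (3.7). This completes the third result. A nondegenerate local minimum is a well, so the criterion is necessary and sufficient for profiles with nondegenerate critical points.

### 3.4. The force from a sourced field

Can a sourced field empty a well? In [1] its energy was estimated for a source held at rest, and found to grow like the mass $e^t$. We now let the particle move. A field energy of this size turns out to exert too small a force.

We regulate the source with a form factor $\rho\in C_c^\infty$, as is usual for classical particle-field systems [15]. Let $U$ be a well with $\bar U-\mathrm{supp}\,\rho\subset\mathcal O$. For a real field $\eta$ write $\bar\eta=\rho*\eta$, and take

$$H=H_1+\frac12\int\Big(\dot\eta^2+|\nabla\eta|^2+(M_0^2+V)\eta^2\Big),\qquad H_1=\sqrt{k^2+m^2\big(1+\lambda\bar\eta(t,x)\big)^2}.\tag{3.12}$$

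Here $x$ and $k$ are the position and momentum of the particle. The field has source $-\lambda j$, where

$$j=\frac{m^2(1+\lambda\bar\eta)}{H_1}\,\rho(x-\cdot).$$

For a slow particle in a weak field, $j\simeq m\rho$, which is the coupling used in [1]. Let $\xi=hk$, and let $\mathcal E$ be the functional (3.2) for $\eta$, with $M_0$ in place of $m_0$.

The precise claim is as follows. Fix $\lambda$, $\mathcal E_*$ and $p_*<\min_{\partial U}\sqrt f$, and let $T$ be sufficiently large. If $x\in U$, $p(x,\xi)\le p_*$ and $\mathcal E\le\mathcal E_*$ at time $T$, then the solution exists for all later times and the particle never leaves $U$.

To prove it, note that while $x\in\bar U$ the mass term in $\mathcal E$ gives

$$|\bar\eta|+|\nabla\bar\eta|\le Ch^{1/2}\mathcal E^{1/2}.\tag{3.13}$$

The equations are locally Lipschitz in the energy space as long as $|\lambda\bar\eta|<1$. They imply

$$\tfrac12\dot{\mathcal E}\le-\lambda h\int j\,(\dot\eta+\tfrac12\eta),\qquad\frac d{dt}(hH_1)\le\lambda h\int j\,\dot\eta .$$

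The large terms containing $\dot\eta$ cancel in the sum. Since $|h\int j\eta|\le hm|\bar\eta|\le C|\bar\eta|$,

$$\frac d{dt}\Big(\tfrac12\mathcal E+hH_1\Big)\le Ch^{1/2}\mathcal E^{1/2}.$$

Thus $\mathcal E$ stays below a constant independent of $T$. By (3.13), $|\lambda\bar\eta|\le\frac12$ if $T$ is large, and Hamilton's equations become

$$\frac d{dt}(x,\xi)=\mathcal F(x,\xi)+O(e^{-t/2}).\tag{3.14}$$

Because $\mathcal Fp\le0$, we get $\sqrt{f(x)}\le p\le p_*+Ce^{-T/2}$. For large $T$ this is less than $\min_{\partial U}\sqrt f$. The particle cannot reach $\partial U$, and the bounds continue the solution for all time.

In the original variables, the mass gradient exerts a force of order $e^t$, whereas the field contributes $O(e^{t/2})$. This is the fourth result.

### 3.5. The BRST anomaly

The worldline BRST charge is $-cP$, with $c$ the ghost, and decoupling of trivial states requires $P$ to be Hermitian [1]. We now find the obstruction exactly, for any profile obeying (2.2).

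Define $P$ on $C_c^\infty(\mathbb R^{1+n})$. The domain of its adjoint is $\mathcal D=\{u\in L^2:Pu\in L^2\}$. We construct a surjective linear map $\partial:\mathcal D\to\mathcal T$ such that

$$(u,Pu')-(Pu,u')=\sigma(\partial u,\partial u'),\tag{3.15}$$

where the round brackets denote the spacetime $L^2$ product. The point is that an off shell state approaches an on shell one in the far future, and that its bulk part must then vanish.

Fix $u\in\mathcal D$ and put $g=Pu$. Let $\vartheta\in C_c^\infty(\mathbb R)$ equal 1 on $[-1,1]$, and let $\omega=\sqrt{-\Delta+m_0^2}$.

*The past*

On a half line $t<t_0$ we have $\ddot u+\omega^2u=g-Vu\in L^2$. For each spatial Fourier mode, test this equation against $\vartheta((t-t_0)/\omega)e^{\pm i\omega(t-t_0)}$. This function and its image under $\partial_t^2+\omega^2$ both have $L^2$ norm $O(\omega^{1/2})$. Hence

$$\|\omega^{1/2}u(t_0)\|^2+\|\omega^{-1/2}\dot u(t_0)\|^2\le C\int_{t<t_0}\big(|u|^2+|g-Vu|^2\big).$$

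So $u$ has normalizable data at each time, and $\sigma(u,u')\to0$ as $t\to-\infty$.

*The future*

Let $I=\mathrm{Re}\langle u,A^{-1}\dot u\rangle$. Then

$$\dot I=\|\Omega^{-1}\dot u\|^2-\|u\|^2+\mathrm{Re}\langle u,A^{-1}g\rangle-2\,\mathrm{Re}\langle u,A^{-1}VA^{-1}\dot u\rangle .$$

Both $I$ and the last term are bounded by $C\|u\|\,\|\Omega^{-1}\dot u\|$. Integrate against $\vartheta(t-j)^2$, absorb these terms by Cauchy-Schwarz, and sum over integers $j\ge0$. This gives $\int_0^\infty L_t(u)\,dt<\infty$.

Let $\Phi_t\in\mathcal H$ be the on shell solution with the same data as $u$ at time $t$. Its derivative $G_t=d\Phi_t/dt$ is the solution with data $(0,g(t))$ at time $t$. For all $\Psi\in\mathcal H$, therefore,

$$|\sigma(\Psi,G_t)|\le L_t(\Psi)^{1/2}\|g(t)\| .\tag{3.16}$$

Taking $\Psi\in\mathcal T$ and using (2.14), we find $\|(1-WS)G_t\|\le Ce^{-t/2}\|g(t)\|$. This is integrable, so the trapped part of $\Phi_t$ converges to a limit $\partial u\in\mathcal T$.

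For the bulk part, let $\Pi$ project on $\Omega_\infty\le\Lambda$, and set $v_t=\Pi S\Phi_t$. The map $J(v,\dot v)=(\Omega_\infty^{-1}\dot v,-\Omega_\infty v)$ preserves the bulk norms, and $\|v\|^2=\sigma(Jv,v)$. Equations (3.16), (2.14) and (2.11) give

$$\Big|\frac d{dt}\|v_t\|^2\Big|=2\,|\mathrm{Re}\,\sigma(WJv_t,G_t)|\le C\|g(t)\|\Big(L_t(u)^{1/2}+e^{-t/2}\|v_t\|\Big),$$

with $C$ independent of $\Lambda$. Also $\|v_t\|^2\le\Lambda L_t(u)$ is integrable. So the derivative is integrable and $v_t\to0$.

Integrating from infinity shows that $n_t=\sup_{s\ge t}\|v_s\|$ obeys $n_t^2\le o(1)+o(1)\,n_t$ as $t\to\infty$, uniformly in $\Lambda$. Letting $\Lambda\to\infty$ gives $S\Phi_t\to0$. Thus $\Phi_t\to\partial u$ in $\mathcal H$. Integrating $\frac d{dt}\sigma(u,u')=\langle u,g'\rangle-\langle g,u'\rangle$ over all time proves (3.15).

*Every trapped state occurs*

Given $\Theta\in\mathcal T$, let $\phi_0$ be the free solution of mass $m_0$ with the same data at $t=0$. Set $u=\Theta$ for $t\ge0$ and $u=\vartheta(t/\omega)\phi_0$ for $t\le0$. The data match at $t=0$.

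In the future, $u\in L^2$ by (2.14), and $Pu=0$. In the past,

$$Pu=2\omega^{-1}\vartheta'\dot\phi_0+\omega^{-2}\vartheta''\phi_0+Vu .$$

Each Fourier mode lasts for a time of order $\omega$, so the $L^2$ norms of $u$ and $Pu$ are at most $C\|\Theta\|$. Hence $u\in\mathcal D$ and $\partial u=\Theta$.

The domain of the closure $\bar P$ consists of those $u\in\mathcal D$ for which (3.15) vanishes for all $u'$. Since $\sigma$ is nondegenerate on $\mathcal T$, this domain is $\ker\partial$. We conclude that

$$\mathcal D/\mathrm{Dom}\,\bar P\ \cong\ \mathcal T ,\tag{3.17}$$

which is the second result. The two deficiency indices are equal because $P$ is real, and they sum to $\dim\mathcal T$. They are $(\infty,\infty)$ for a well or plateau, and $(0,0)$ for the profiles of §3.3.

The latter conclusion cannot be read off from the homogeneous calculation of [1,6]. The mass diverges at every point of $\mathcal O$, and a classical particle resting on a maximum of $f$ reaches $t=\infty$ in finite worldline time. Nevertheless there is no anomaly, because no normalizable state follows that trajectory.

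## 4. Discussion

### 4.1. Final states

By (3.15) and (3.17), the self-adjoint extensions of $P$ are the conditions $\partial u\in\mathcal L$, where $\mathcal L\subset\mathcal T$ is any subspace equal to its own $\sigma$-orthogonal complement. This classifies the linear final conditions that cancel the anomaly, including spatially nonlocal ones.

None of them restores bulk unitarity. The on shell solutions obeying such a condition form $W\mathcal H_b\oplus\mathcal L$. In the presence of a well, $\mathcal L$ is infinite dimensional and $S$ annihilates it. One gets an invertible map only by forbidding some incoming waves and identifying others. This does not contradict the proposal of [4], which restricts the initial state of the Hawking modes, but the model (1.1) supplies no such restriction.

In the D3-brane shell of [1], the tachyon turns on last at the center, so the corresponding profile has a well. If the dual gauge theory forbids remnants there, the reason must involve physics absent from (2.1) and (3.12). The gravitational constraints are a natural candidate.

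### 4.2. Open directions

*Particle production*

We have established unitarity at the level of field operators, with a bounded and invertible Bogoliubov transformation. We have not shown that the total number of created particles is finite. That would be needed to represent the S matrix as an operator between the standard in and out Fock spaces.

*Degenerate profiles*

The identity (3.17) holds whatever the critical points of $f$ are. We have decided whether $\mathcal T$ vanishes only for wells, plateaus and nondegenerate profiles. A natural conjecture is that $\mathcal T\ne0$ exactly when the flow (3.1) traps a set of positive phase space volume.

*Interactions and the worldsheet*

The calculation of §3.4 is classical and uses a fixed form factor. It does not address point sources, or the quantum screening by virtual pairs that was also suggested in [1]. All our results concern the field theory model, and it remains open whether (3.15) has a counterpart in the full worldsheet theory.
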